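\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=3pt,topsep=4pt}
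\title{A characterisation of almost gentle Artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field, Chen and Xing identified the algebras with special multiserial trivial extension as the almost gentle algebras.
We extend their theorem to every Artinian ring $A$ with a duality bimodule $E$.
The ring $A\ltimes E$ is multiserial if and only if $\rad A$ is a direct sum of uniserial modules on each side and its right socle is a direct summand on the left.
We classify the Artin algebras with this property in terms of block triangular matrices over division algebras.
As consequences, we obtain criteria for trivial extensions to be biserial and for orbit algebras of repetitive categories to be multiserial.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By a theorem of Pogorza\l y and Skowro\'nski~\cite{PS}, the gentle algebras over an algebraically closed field are those whose trivial extension $T(A)=A\ltimes D(A)$ is special biserial.
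Green and Schroll introduced the larger class of almost gentle algebras, showed that their trivial extensions are special multiserial, and raised the question of the converse~\cite[Corollary~4.4 and Question~4.5]{GS19}.
Chen and Xing recently proved the converse over algebraically closed fields~\cite[Theorem~1.1]{CX}.

These results concern algebras given by a quiver with relations.
Being multiserial, however, is a property of modules: it asks that the radical be a sum of uniserial modules.
The problem therefore makes sense for every Artinian ring $A$ and every bimodule $E$ inducing a duality on its modules.
This setting includes algebras with arbitrary residue division algebras, rings containing no field, and twisted trivial extensions.
We solve the problem in this generality.

\begin{theorem}
\label{thm:main}
Let $A$ be an Artinian ring with radical $J$, and let $E$ be a duality bimodule over $A$.
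Then $A\ltimes E$ is multiserial if and only if the following conditions hold.
\begin{enumerate}
\item[$(G1)$] Both ${}_AJ$ and $J_A$ are direct sums of uniserial modules.
\item[$(G2)$] The ideal $\soc(J_A)$ is a direct summand of ${}_AJ$.
\end{enumerate}
\end{theorem}

We call a ring satisfying $(G1)$ and $(G2)$ almost gentle.
For bound quiver algebras this agrees with the definition of Green and Schroll (Corollary~\ref{cor:split}), and the theorem of Chen and Xing follows.

Our second result describes all almost gentle Artin algebras.
The maximal paths of the quiver case are replaced by \emph{chains} $C=(\Delta;S_0,\dots,S_n)$, which are sequences of simple $A$-modules with commuting actions of one division algebra $\Delta$.
A chain determines the ring $\fn(C)=\bigoplus_{i<j}\Hom_\Delta(S_i,S_j)$ of strictly block triangular matrices; see Subsection~\ref{subsec:chains}.
We write $\ann J$ for the two-sided annihilator of $J$ in $J$.

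\begin{theorem}
\label{thm:classification}
Let $A$ be an Artin algebra with radical $J$, and put $\Sigma=A/J$.
\begin{enumerate}
\item $A$ is almost gentle if and only if there are chains $C_1,\dots,C_r$ over $\Sigma$, a ring $N$ with zero multiplication, and an isomorphism of rings
\[
J\cong\fn(C_1)\times\dots\times\fn(C_r)\times N
\]
which induces an isomorphism of $\Sigma$-bimodules on $J/(J^2+\ann J)$.
\item Suppose that $A$ is finite-dimensional over a field and that $\Sigma$ is separable, as is the case over a perfect field.
Then $A$ is almost gentle if and only if
\[
A\cong\Sigma\oplus\bigl(\fn(C_1)\times\dots\times\fn(C_r)\times N\bigr)
\]
as algebras, for some chains $C_1,\dots,C_r$ over $\Sigma$ and some $\Sigma$-bimodule $N$.
\end{enumerate}
\end{theorem}

The class obtained is not preserved by extension of the ground field, and its relations need not be monomial (Example~\ref{ex:real}).
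So it cannot be found by passing to an algebraic closure.
Part (2) is false without separability (Example~\ref{ex:inseparable}).
From Theorem~\ref{thm:main} we also deduce a version of the theorem of Pogorza\l y and Skowro\'nski for Artinian rings (Corollary~\ref{cor:biserial}), and we show that $T(A)$ may be replaced by any orbit algebra of the repetitive category by an infinite cyclic group (Corollary~\ref{cor:graded}).

Like Chen and Xing, we exploit the grading of a trivial extension in degrees zero and one.
We use decompositions of graded modules in place of their cycle presentations and maximal tori.
Each $\fn(C)$ is the radical of a hereditary serial algebra, so Theorem~\ref{thm:classification} is related to the radical embeddings of Erdmann, Holm, Iyama and Schr\"oer~\cite{EHIS}.
Descriptions of this kind are known for gentle and skew-gentle algebras~\cite{BD} and for semilinear gentle algebras~\cite[Theorem~5.22]{BBJW}, where one starts from a presentation.
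Here the chains have to be recovered from the modules.

Section~\ref{sec:preliminaries} fixes the definitions.
Theorems~\ref{thm:main} and~\ref{thm:classification} are proved in Sections~\ref{sec:main} and~\ref{sec:classification}.
The consequences and examples are collected in Section~\ref{sec:consequences}.

\section{Preliminaries}
\label{sec:preliminaries}

Artinian rings have an identity and are Artinian on both sides.
Modules are finitely generated, and are left modules unless we specify the other side.
For an Artinian ring $A$ we put
\[
J=\rad A,\qquad
R=\{x\in J\mid xJ=0\},\qquad
L=\{x\in J\mid Jx=0\}.
\]
Thus $R=\soc(J_A)$, $L=\soc({}_AJ)$ and $\ann J=L\cap R$ are ideals of $A$.
We set $J^0=A$ and write $\ell(M)$ for the length of a module $M$.
A subset \defn{spans} an abelian group if it generates it additively.

\subsection{Multiserial and almost gentle rings}

A module is \defn{uniserial} if its submodules are totally ordered, and \defn{serial} if it is a direct sum of uniserial modules.
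Direct summands of serial modules are serial by the Krull--Schmidt theorem.
We often use that a uniserial module which is a sum of submodules equals one of them.

\begin{definition}
\label{def:almost-gentle}
An Artinian ring $A$ is \defn{multiserial} if $J$ is a sum of uniserial left ideals.
It is \defn{almost gentle} if ${}_AJ$ and $J_A$ are serial and $R$ is a direct summand of ${}_AJ$.
\end{definition}

The definition of multiserial algebras in~\cite{GS16}, which goes back to~\cite{HW}, is two-sided and requires the uniserial modules to have zero or simple intersections.
For self-injective rings this makes no difference, by Lemma~\ref{lem:heart} and its proof.

Recall that an admissible presentation $\Bbbk Q/I$ is \defn{special multiserial} if every arrow has nonzero product with at most one arrow on each side.
It is an \defn{almost gentle presentation} if, in addition, paths of length two generate $I$.
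An algebra Morita equivalent to one with a special multiserial presentation is called special multiserial.
Such an algebra is multiserial~\cite[Corollary~2.4]{GS16}.

\subsection{Trivial extensions and duality}

We refer to~\cite[\S\S23, 24, 30 and 31]{AF} for Morita duality and self-injective rings.
An $A$-$A$-bimodule $E$ is a \defn{duality bimodule} if it is a finitely generated injective cogenerator on each side and the natural maps $A\to\End(E_A)$ and $A^{\op}\to\End({}_AE)$ are bijective.
Then $\Hom_A(-,E)$ is a duality between left and right modules, so it preserves uniserial and serial modules.
For an Artin algebra, the usual dual $D(A)$ and its twists by automorphisms are examples.

A self-injective Artinian ring $B$ is a duality bimodule over itself.
Its left and right socles coincide, and each indecomposable projective module has a simple socle.
We write $\fr=\rad B$ and $\fs=\soc B$, and call
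\[
H(B)=\fr/(\fr\cap\fs)
\]
the \defn{heart} of $B$.

The \defn{trivial extension} $B=A\ltimes E$ is $A\oplus E$ with product $(a,f)(a',f')=(aa',af'+fa')$.
It is Artinian, and it is graded by $B_0=A$ and $B_1=E$.
It is self-injective, since the injective $B$-module $\Hom_A(B,E)=\Hom_A(E,E)\oplus\Hom_A(A,E)$ is isomorphic to $B$.
We have $\fr=J\oplus E$.
Since $E$ is faithful on both sides,
\begin{equation}
\label{eq:socle}
\fs=\{f\in E\mid Jf=0\}=\{f\in E\mid fJ=0\},
\qquad H(B)=J\oplus E/\fs.
\end{equation}

\subsection{Chains}
\label{subsec:chains}

Let $\Sigma$ be a semisimple Artin algebra over a commutative Artinian ring $\Bbbk$.
Whenever Artin algebras are considered, $\Bbbk$ acts centrally on bimodules.

\begin{definition}
A \defn{chain} over $\Sigma$ is a tuple $C=(\Delta;S_0,\dots,S_n)$ with $n\geq2$, where $\Delta$ is an Artin $\Bbbk$-algebra which is a division ring, and each $S_i$ is a $\Sigma$-$\Delta$-bimodule which is simple over $\Sigma$.
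We put
\[
\fn(C)=\bigoplus_{0\leq i<j\leq n}\Hom_\Delta(S_i,S_j)\subseteq\End_\Delta(S_0\oplus\dots\oplus S_n).
\]
\end{definition}

This is a $\Sigma$-bimodule and a nilpotent ring under composition.
The dual $S_i^*=\Hom_\Delta(S_i,\Delta)$ is a simple right $\Sigma$-module, because it belongs to the same simple factor of $\Sigma$ as $S_i$ and has the same length over $\Bbbk$.
Hence $(\Delta^{\op};S_n^*,\dots,S_0^*)$ is a chain over $\Sigma^{\op}$, with associated ring $\fn(C)^{\op}$.
For a vector $w$ and a $\Delta$-linear functional $\lambda$, we write $w\otimes\lambda$ for the map $u\mapsto w\lambda(u)$.

Let $\fn=\fn(C_1)\times\dots\times\fn(C_r)\times N$, where $r\geq0$ and $N^2=0$.
Then $\fn/(\fn^2+\ann\fn)$ is the direct sum of the $\Sigma$-bimodules $\Hom_\Delta(S_i,S_{i+1})$ over all chains and all $i$.
This is the bimodule structure meant in Theorem~\ref{thm:classification}(1).
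If $N$ is a $\Sigma$-bimodule, then $\Sigma\oplus\fn$ is an algebra with radical $\fn$ under the product
\[
(s,x)(s',x')=(ss',sx'+xs'+xx').
\]
This is the algebra in Theorem~\ref{thm:classification}(2).

\section{Proof of the main theorem}
\label{sec:main}

\subsection{The heart of a trivial extension}

The first lemma adapts Nakayama's classical argument of splitting off a longest uniserial submodule.

\begin{lemma}
\label{lem:serial}
Let $M$ be a module of finite length which is a sum of uniserial submodules and embeds in a serial module.
Then $M$ is serial.
\end{lemma}

\begin{proof}
Suppose that $M\neq0$, and choose a uniserial submodule $U$ of maximal length.
There is a homomorphism $p$ from $M$ to a uniserial module which is nonzero on $\soc U$, and hence injective on $U$.
The uniserial module $p(M)$ is the sum of the images of the uniserial submodules of $M$, so it is one of these images.
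Thus $\ell(p(M))\leq\ell(U)$, which gives $p(M)=p(U)$ and $M=U\oplus\ker p$.
The module $\ker p$ is both a submodule and a quotient of $M$, so induction on the length applies.
\end{proof}

\begin{lemma}
\label{lem:heart}
For a self-injective Artinian ring $B$, the following are equivalent:
\begin{enumerate}
\item $B$ is multiserial;
\item $B^{\op}$ is multiserial;
\item $H(B)$ is a serial left module.
\end{enumerate}
\end{lemma}

\begin{proof}
Self-injectivity gives $\Hom_B(Bx,B)\cong xB$, so $Bx$ is uniserial if and only if $xB$ is.
Both (1) and (2) say that the elements $x\in\fr$ with this property span $\fr$.

If they do, write $\fr=\sum_{i=1}^m x_iB$ with every $Bx_i$ uniserial.
The map
\[
\fr\longrightarrow\bigoplus_{i=1}^m Bx_i,\qquad y\longmapsto(yx_i)_i,
\]
has kernel $\fr\cap\fs$.
Thus $H(B)$ embeds in a serial module, and (3) follows from Lemma~\ref{lem:serial}.

Assume (3), and let $e$ be a primitive idempotent with $\fr e\neq0$.
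The direct summand $\fr e/\fs e$ of $H(B)$ is serial.
Every nonzero submodule of $Be$ contains the simple module $\fs e$.
Hence the preimages in $\fr e$ of the uniserial summands are uniserial, and any two meet in $\fs e$.
This proves (1).
\end{proof}

The next lemma follows from a theorem of Gordon and Green~\cite{GG} in the case of Artin algebras; see also~\cite{CF}.
We include the argument.

\begin{lemma}
\label{lem:graded}
Let $M$ be a graded module over a $\mathbb Z$-graded ring.
Suppose that $M$ has finite length and finitely many nonzero homogeneous components.
If $M$ is serial, then it is a direct sum of graded submodules which are uniserial.
\end{lemma}

\begin{proof}
It suffices to show that $M$ is indecomposable if it is indecomposable as a graded module.
The ring $\Gamma=\End(M)$ is graded, and $\Gamma_0$ is local by Fitting's lemma.
Homogeneous elements of nonzero degree are nilpotent.
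Let $I$ be the ideal spanned by the non-invertible homogeneous elements.
The Harada--Sai lemma, applied to the shifts of $M$ in the category of graded modules, shows that $I$ is nilpotent.
Since $\Gamma/I\cong\Gamma_0/\rad\Gamma_0$ is a division ring, $\Gamma$ is local.
\end{proof}

\begin{proposition}
\label{prop:necessary}
If $B=A\ltimes E$ is multiserial, then $A$ is almost gentle.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:heart} and~\ref{lem:graded}, we have $H(B)=\bigoplus_iU^i$ with each $U^i=U^i_0\oplus U^i_1$ graded and uniserial.
Taking degree zero in~\eqref{eq:socle} gives $J=\bigoplus_iU^i_0$, and $U^i_0\cong U^i/U^i_1$ is a uniserial $A$-module.
The same argument applies to $B^{\op}$, so $(G1)$ holds.

For $x\in J$, faithfulness of $E$ and~\eqref{eq:socle} give
\[
xJ=0\iff ExJ=0\iff Ex\subseteq\fs.
\]
Thus $R$ consists of the elements of $H(B)_0$ annihilated by $E$.
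If $0\neq u\in U^i_0$, then $Bu\not\subseteq U^i_1$, so $Bu\supseteq U^i_1$ and $Eu=U^i_1$.
It follows that $R$ is the direct sum of those $U^i_0$ for which $U^i_1=0$.
This proves $(G2)$.
\end{proof}

\subsection{Strands}

For the converse we need elements that behave like the nonzero paths in an almost gentle presentation.

\begin{definition}
An element $x\in J$ is a \defn{strand} if $Ax$ and $xA$ are uniserial and, for all $a,b\in A$,
\[
ax\neq0\ \text{ and }\ xb\neq0\quad\Longrightarrow\quad axb\neq0.
\]
\end{definition}

The displayed condition is the one used by Ringrose to recognise operators of rank one in nest algebras~\cite{Ri}.

\begin{lemma}
\label{lem:strands}
If $A$ is almost gentle, then the strands span $J$.
\end{lemma}

\begin{proof}
Write $1=\sum_ie_i$ with the $e_i$ primitive and orthogonal.
By $(G2)$, the module $Re_i$ is a direct summand of $J$, and hence of $Je_i$.
Choose left ideals $K_i$ with $Je_i=K_i\oplus Re_i$, and put $K=\bigoplus_iK_i$.
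Since $K\cap R=0$,
\begin{equation}
\label{eq:K}
x\in K\ \text{ and }\ ax\neq0\quad\Longrightarrow\quad axJ\neq0.
\end{equation}
Let $X$ be the set of $x\in R\cup K$ such that $Ax$ and $xA$ are uniserial.

We first show that $X$ spans $J$.
The module $Re_i$ is serial, so it is spanned by elements $x$ with $Ax$ uniserial.
For these, $xA$ is a quotient of the simple module $e_iA/e_iJ$, so $x\in X$.

Since $J_A$ is serial, $Je_i$ is spanned by elements $y=ye_i$ with $yA$ uniserial.
Their components $x$ in $K_i$ span $K_i$.
For such an $x$, the module $xA$ is a quotient of $e_iA$, and its radical $xJ=yJ$ is uniserial.
Hence $xA$ is uniserial.
Now $J$ is spanned by elements $z$ with $Az$ uniserial, and so $xJ=xzA$ for one of them.
By~\eqref{eq:K}, right multiplication by $z$ embeds $Ax$ in $Az$.
Thus $x\in X$, and $X$ spans $J$.

Next we prove by induction on $m\geq0$ that, for all $x\in X$ and $a\in A$,
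\[
ax\neq0\ \text{ and }\ xJ^m\neq0\quad\Longrightarrow\quad axJ^m\neq0.
\]
This is clear for $m=0$.
Suppose that $ax\neq0$ and $xJ^{m+1}\neq0$, so that $x\in K$.
As $X$ spans $J$, there is $z\in X$ with $xJ=xzA$.
Then $axz\neq0$ by~\eqref{eq:K}, and $zJ^m\neq0$ because $xzJ^m=xJ^{m+1}$.
The induction hypothesis for $z$ gives $axJ^{m+1}=(ax)zJ^m\neq0$.

The socle of $xA$ is the last nonzero module $xJ^m$.
Hence left multiplication by $a$ is injective on $xA$ whenever $ax\neq0$.
So every element of $X$ is a strand.
\end{proof}

\begin{lemma}
\label{lem:strand-uniserial}
If $x$ is a strand and $B=A\ltimes E$, then $Bx$ is uniserial.
\end{lemma}

\begin{proof}
We have $Bx=Ax\oplus Ex$.
Injectivity of $E_A$ gives $Ex\cong\Hom_A(xA,E)$.
Thus both $Ex$ and $Bx/Ex\cong Ax$ are uniserial.

Suppose that $ax\neq0$, and let $f\in E$.
Since $x$ is a strand, $axb\mapsto fxb$ is a well-defined homomorphism $axA\to E$.
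It extends to $A$, so $fx=f'ax$ for some $f'\in E$.
Hence $Eax=Ex$.
A submodule of $Bx$ not contained in $Ex$ has an element $(ax,g)$ with $ax\neq0$, and therefore contains $Eax=Ex$.
So every submodule of $Bx$ is comparable with $Ex$, and $Bx$ is uniserial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B=A\ltimes E$.

\smallskip
\noindent\underline{$(\Rightarrow)$}\quad
This is Proposition~\ref{prop:necessary}.

\smallskip
\noindent\underline{$(\Leftarrow)$}\quad
By Lemmas~\ref{lem:strands} and~\ref{lem:strand-uniserial}, $J$ lies in a sum of uniserial left ideals of $B$ contained in $\fr$.
By~\eqref{eq:socle} and injectivity, $E/\fs\cong\Hom_A(J_A,E_A)$, which is a serial left module by $(G1)$.
For a primitive idempotent $e\in A$, the module $Ee$ has simple socle $\fs e$, and $Ee/\fs e$ is serial.
Hence $Ee$ is a sum of uniserial $A$-submodules.
These are left ideals of $B$ because $E^2=0$.
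Thus $\fr=J\oplus E$ is a sum of uniserial left ideals.
\end{proof}

\section{Proof of the classification}
\label{sec:classification}

In this section $A$ is an Artin $\Bbbk$-algebra and $\Sigma=A/J$.

\subsection{Algebras defined by chains}

\begin{proposition}
\label{prop:chains-sufficient}
If there is an isomorphism as in Theorem~\ref{thm:classification}\textup{(1)}, then $A$ is almost gentle.
\end{proposition}

\begin{proof}
Identify $J$ with $\fn(C_1)\times\dots\times\fn(C_r)\times N$, and put $J'=J^2+\ann J$.
With sums taken over all chains,
\[
R=N\oplus\bigoplus_{j>0}\Hom_\Delta(S_0,S_j),\qquad
L=N\oplus\bigoplus_{i<n}\Hom_\Delta(S_i,S_n).
\]
For each chain and each $0\leq i\leq n-2$, choose a primitive idempotent $e\in A$ and a nonzero $s\in S_{i+1}$ with $es=s$.
Let $\lambda$ run through a $\Delta$-basis of $S_i^*$, and put $x=s\otimes\lambda$.
Then
\[
J^mx=\bigoplus_{j\geq i+m+1}S_j\otimes\lambda\qquad(m\geq1).
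\]
If $i+m<n$, the layer $J^mx/J^{m+1}x$ is spanned by products $yz$ with $y\in\Hom_\Delta(S_{i+m},S_{i+m+1})$ and $z\in J^{m-1}x$.
Let $a\in A$ have class $\bar a\in\Sigma$.
By hypothesis $ay-\bar ay\in J'$, and $J'z\subseteq J^{m+1}x$.
So this layer is isomorphic to the simple $A$-module $S_{i+m+1}$.
Hence $Jx$ is uniserial, with socle $S_n\otimes\lambda$.

Since $ex-x\in J'$, we have $Jex+J^3=Jx+J^3$.
Also $Jex\subseteq Jx$, $Jx\not\subseteq J^3$ and $J^2x\subseteq J^3$.
It follows that $Jex=Jx$.
Thus $Aex$ is a quotient of $Ae$ with uniserial radical, so it is uniserial with socle $S_n\otimes\lambda$.
These socles are independent as the chain, $i$ and $\lambda$ vary.
Hence the sum $M$ of all the modules $Aex$ is direct.

The elements $ex$ generate the left module
\[
J/(J^2+L)=\bigoplus_{i\leq n-2}\Hom_\Delta(S_i,S_{i+1}),
\]
so $J=M+L$ by Nakayama's lemma.
As ${}_AL$ is semisimple, every submodule of $J$ containing $M$ has a semisimple complement in $J$.
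In particular, ${}_AJ$ is serial.

Let $M_1$ be the sum of the modules $Aex$ with $i\geq1$.
Its socle meets $R$ trivially, while the modules with $i=0$ lie in $R$.
So the sum $M_1+R$ is direct and contains $M$, which proves $(G2)$.
Finally, $A^{\op}$ satisfies the hypothesis with the dual chains, so $J_A$ is serial.
\end{proof}

\subsection{A density theorem}

For the rest of this section, except in the proof of sufficiency at its end, $A$ is almost gentle.
Endomorphisms of left $A$-modules are written on the right.
Since ${}_AR$ is serial, we may write
\begin{equation}
\label{eq:R}
R=U_1^{m_1}\oplus\dots\oplus U_r^{m_r}\oplus N,
\end{equation}
where $N$ is semisimple, all $m_c$ are positive, and the $U_c$ are pairwise non-isomorphic uniserial modules of length at least two.
Put
\[
\Delta_c=\End_A(U_c)/\rad\End_A(U_c),\qquad \overline U_c=U_c/\soc U_c.
\]

\begin{lemma}
\label{lem:rank-one}
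The following statements hold.
\begin{enumerate}
\item A strand acts nontrivially on at most one $U_c$.
\item A non-isomorphism $U\to U'$ between indecomposable summands of ${}_AR$ vanishes on $JU$ and has image in $\soc U'$.
In particular, $JU_c$ and $\overline U_c$ are $A$-$\Delta_c$-bimodules.
\item For a strand $x$, the $\Delta_c$-space $xU_c$ has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a strand, let $U$ and $U'$ be indecomposable summands of $R$, and take nonzero $y\in xU$ and $y'\in xU'$.
Both lie in $xA\cap R$, which is the simple socle of $xA$.
Hence $y'=ya$ for some $a\in A$.
Right multiplication by $a$, followed by a projection $R\to U'$, is a homomorphism $U\to U'$ sending $y$ to $y'$.

By symmetry, there is also a homomorphism $U'\to U$ sending $y'$ to $y$.
Its composite with any homomorphism $\varphi:U\to U'$ sending $y$ to $y'$ fixes $y$.
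This composite is not nilpotent, so it is an automorphism of $U$.
Since $U'$ is indecomposable, every such $\varphi$ is an isomorphism.

This proves (1) and (3).
It also shows that a non-isomorphism vanishes on $xU$ for every strand $x$, and (2) follows from Lemma~\ref{lem:strands}.
\end{proof}

When working with one module $U=U_c$, we omit the index $c$ and put
\[
n=\ell(U),\qquad W_j=J^{j-1}U\quad(j\geq1),\qquad S_j=W_j/W_{j+1}\quad(1\leq j\leq n).
\]
By Lemma~\ref{lem:rank-one}(2), each $S_j$ is a $\Sigma$-$\Delta$-bimodule.
Let $\fm(U)$ be the set of $\Delta$-linear maps $\overline U\to W_2$ sending $W_j/W_n$ into $W_{j+1}$ for all $1\leq j<n$.
We view these as maps $U\to U$, so that $\fm(U)$ is a ring without identity and an $A$-bimodule.
The following is an analogue of the Jacobson density theorem.

\begin{proposition}
\label{prop:density}
The action of $J$ on the modules $U_c$ induces an isomorphism of rings and of $A$-bimodules
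\[
J/R\cong\fm(U_1)\times\dots\times\fm(U_r).
\]
\end{proposition}

\begin{proof}
The ideal $R$ acts as zero.
Conversely, let $y\in J\setminus R$, and choose a strand $x$ with $yx\neq0$.
Take $b\in A$ with $0\neq xb\in\soc(xA)\subseteq R$.
Then $yxb\neq0$, so $yR\neq0$.
Since $yN=0$, the element $y$ acts nontrivially on some $U_c$.
Hence the kernel of the action is $R$.

By Lemmas~\ref{lem:strands} and~\ref{lem:rank-one}(1), the image of $J$ is the product of its images in the individual factors.
Fix $U=U_c$, and let $I\subseteq\fm(U)$ be the image of $J$.
For $2\leq j\leq n$, put
\[
\Lambda_j=\{\lambda\in\Hom_\Delta(\overline U,\Delta)\mid w\otimes\lambda\in I\text{ for all }w\in W_j\}.
\]
This is a left $\Delta$-subspace and a right $A$-submodule.
So the common kernel of its elements is an $A$-submodule of $\overline U$.

Since $JW_{j-1}=W_j$, some strand $x$ satisfies $xW_{j-1}\not\subseteq W_{j+1}$.
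By Lemma~\ref{lem:rank-one}(3), it acts as $w\otimes\lambda$, where $w\in W_j\setminus W_{j+1}$ and $\lambda$ is nonzero on $W_{j-1}/W_n$.
For $a\in A$, the element $ax$ acts as $aw\otimes\lambda$.
Since $Aw=W_j$, we obtain $\lambda\in\Lambda_j$.

As $\overline U$ is uniserial, the common kernel of $\Lambda_j$ is therefore contained in $W_j/W_n$.
The space $\overline U$ is finite-dimensional over $\Delta$, so $\Lambda_j$ contains every functional $\lambda$ vanishing on $W_j/W_n$.
The maps $w\otimes\lambda$ with such a $\lambda$, with $w\in W_j$ and with $2\leq j\leq n$, span $\fm(U)$.
Thus $I=\fm(U)$.
\end{proof}

\subsection{Recovering the chains}

It remains to find the initial term $S_0$ of each chain.
Since $RJ=0$, right multiplication gives homomorphisms
\[
\Sigma\xrightarrow{\ \rho\ }\End_A(R)\longrightarrow\End_A(R)/\rad\End_A(R)
=\prod_cM_{m_c}(\Delta_c)\times\End_A(N).
\]
They make the space of row vectors $Z_c=\Delta_c^{m_c}$ a $\Delta_c$-$\Sigma$-bimodule.
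By Lemma~\ref{lem:rank-one}(2), the radical of $\End_A(R)$ annihilates $JR$ and maps $R$ into $\soc({}_AR)=\ann J$.
Hence there are isomorphisms of $A$-$\Sigma$-bimodules
\begin{equation}
\label{eq:bimodules}
JR\cong\bigoplus_cJU_c\otimes_{\Delta_c}Z_c,\qquad
R/\ann J\cong\bigoplus_c\overline U_c\otimes_{\Delta_c}Z_c.
\end{equation}

\begin{lemma}
\label{lem:Z}
Each $Z_c$ is a simple right $\Sigma$-module.
\end{lemma}

\begin{proof}
Choose a strand $x$ with $xU_c\neq0$.
By Lemma~\ref{lem:rank-one} and~\eqref{eq:bimodules}, we have $xR\cong xU_c\otimes_{\Delta_c}Z_c\cong Z_c$ as right modules.
But $xR$ is contained in the simple module $xA\cap R$.
\end{proof}

Let $S_0$ be the $\Delta_c$-dual of $Z_c$.
It is a simple left $\Sigma$-module by the length argument in Subsection~\ref{subsec:chains}.
Thus $C_c=(\Delta_c;S_0,S_1,\dots,S_n)$ is a chain, and $S_0^*=Z_c$.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
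In both parts, sufficiency follows from Proposition~\ref{prop:chains-sufficient}.
Suppose that $A$ is almost gentle, and take the chains $C_c$ just constructed.

\smallskip
\noindent\underline{Part (1)}\quad
For each $U=U_c$, split the filtration of $W_2$ over $\Delta$, and choose a $\Delta$-complement to $W_2/W_n$ in $\overline U$.
Lift this complement $\Bbbk$-linearly to $U$.
This is possible because $RJ=0$ implies that $\rad\Bbbk$ annihilates $U$.
These choices identify $U$ with the $\Delta$-space $S_1\oplus\dots\oplus S_n$ in such a way that $W_2\to U$ and $U\to\overline U$ are $\Delta$-linear.
Then
\[
\fm(U)=\bigoplus_{1\leq i<j\leq n}\Hom_\Delta(S_i,S_j),\qquad
U^{m}=U\otimes_\Delta Z=\bigoplus_{1\leq j\leq n}\Hom_\Delta(S_0,S_j),
\]
and $\fm(U)$ acts on $U^m$ by composition.

Choose an $A$-linear retraction $\pi:J\to R$, with kernel $K$.
The left ideal $K$ is isomorphic to $\prod_c\fm(U_c)$ as a ring and as a left module, by Proposition~\ref{prop:density}.
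Since $RJ=0$ and $JN=0$, the decompositions $J=K\oplus R$ and~\eqref{eq:R} give a ring isomorphism
\[
\theta:J\longrightarrow\fn(C_1)\times\dots\times\fn(C_r)\times N.
\]

We check that $\theta$ respects the bimodule structure of
\[
J/(J^2+\ann J)=K/JK\ \oplus\ R/(JR+\ann J).
\]
The second summand is a subbimodule, and $\theta$ identifies it with the bimodule $\bigoplus_c\Hom_\Delta(S_0,S_1)$ by~\eqref{eq:bimodules}.
By Proposition~\ref{prop:density}, $\theta$ identifies the quotient by this summand with the bimodule $\bigoplus_c\bigoplus_{i\geq1}\Hom_\Delta(S_i,S_{i+1})$.
So it suffices to show that $K/JK$ is stable under the right action.

For $a\in A$, consider the homomorphism of left modules $K\to R$, $x\mapsto\pi(xa)$.
We have $\fm(U)=\bigoplus_{i\geq1}\Hom_\Delta(S_i,W_{i+1})$ as left $A$-modules.
Hence $K$ is a direct sum of copies of proper submodules $W$ of the $U_c$.
Suppose that such a $W\subsetneq U_c$ maps onto some $U_d$.
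A strand acting nontrivially on $U_d$ then acts nontrivially on $U_c$.
Lemma~\ref{lem:rank-one}(1) gives $c=d$, which is impossible by length.
Thus $\pi(Ka)\subseteq JR+N\subseteq JR+\ann J$, as required.

\smallskip
\noindent\underline{Part (2)}\quad
We use three standard consequences of separability~\cite[Chapters~10 and~11]{Pi}.
First, $A=\Sigma\oplus J$ with $\Sigma$ a subalgebra.
Second, each $\Sigma\otimes_\Bbbk\Delta_c^{\op}$ is semisimple.
Third, there are $p_i,q_i\in\Sigma$ with
\[
\sum_ip_iq_i=1,\qquad \sum_isp_i\otimes q_i=\sum_ip_i\otimes q_is\quad(s\in\Sigma).
\]

In Part (1), we can now choose the splittings and the complement as $\Sigma$-$\Delta$-bimodules, and the lift as a $\Sigma$-module.
Then all of $A$ acts $\Delta_c$-linearly on $U_c$.
So $\prod_cM_{m_c}(\Delta_c)\times\End_A(N)$ becomes a subalgebra of $\End_A(R)$ complementary to the radical.
Let $\rho_0$ be the component of $\rho$ in this subalgebra.
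It is an algebra homomorphism, and it makes $N$ a $\Sigma$-bimodule.
The element $v=\sum_i\rho_0(p_i)\rho(q_i)$ is congruent to $1$ modulo the radical and satisfies $\rho_0(s)v=v\rho(s)$ for $s\in\Sigma$.
Hence $v$ is an isomorphism of $A$-$\Sigma$-bimodules
\[
\bigoplus_c(U_c\otimes_{\Delta_c}Z_c)\oplus N\longrightarrow R.
\]

Use this identification in place of~\eqref{eq:R}.
Also replace $\pi$ by $x\mapsto\sum_i\pi(xp_i)q_i$, which is a retraction of $A$-$\Sigma$-bimodules.
The resulting ring isomorphism $\theta$ is a map of $\Sigma$-bimodules on both $K$ and $R$.
It therefore extends by the identity of $\Sigma$ to the required isomorphism of algebras.
\end{proof}

\section{Consequences and examples}
\label{sec:consequences}

We begin by comparing Definition~\ref{def:almost-gentle} with the definition by quivers.

\begin{corollary}
\label{cor:split}
A bound quiver algebra $A=\Bbbk Q/I$ satisfies $(G1)$ and $(G2)$ if and only if it has an almost gentle presentation.
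\end{corollary}

\begin{proof}
Here $\Sigma=\Bbbk^{Q_0}$ is separable, and its simple modules have dimension one.
So a chain has $\Delta=\Bbbk$ and amounts to a sequence of vertices.
A basis of $\fn(C)$ is given by the nontrivial subpaths of a path with distinct arrows through these vertices.
A $\Sigma$-bimodule $N$ has a basis consisting of further arrows.

Thus the algebras in Theorem~\ref{thm:classification}(2) are obtained by partitioning the arrows of a quiver into paths, and setting to zero all paths of length two which are not subpaths of these.
This describes exactly the almost gentle presentations, in which each arrow occurs once in a unique maximal path~\cite[Section~2]{GS19}.
\end{proof}

Over an algebraically closed field, every algebra is Morita equivalent to a bound quiver algebra, and $T(-)$ respects Morita equivalence.
Special multiserial algebras are multiserial.
So Theorem~\ref{thm:main} and Corollary~\ref{cor:split} contain the converse of~\cite[Corollary~4.4]{GS19} proved by Chen and Xing.

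An Artinian ring is \defn{biserial} if the radical of each indecomposable projective left or right module is a sum of two uniserial modules with zero or simple intersection.

\begin{corollary}
\label{cor:biserial}
Let $E$ be a duality bimodule over an Artinian ring $A$.
Then $A\ltimes E$ is biserial if and only if $A$ is almost gentle and
\[
\ell\bigl({}_A(Je/J^2e)\bigr)+\ell\bigl((e\ann J)_A\bigr)\leq2
\]
for every primitive idempotent $e\in A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $A$ is almost gentle and $B=A\ltimes E$ is multiserial.
The modules $H(B)e$ and $eH(B)$ are serial and dual to each other.
By the proof of Lemma~\ref{lem:heart}, $B$ is biserial if and only if every $H(B)e$ has at most two indecomposable summands.
Their number is the length of the top
\[
Je/J^2e\ \oplus\ Ee/(JE+EJ+\fs)e.
\]
Now $Ee=\Hom_A(eA,E)$.
For $x\in eA$, the conditions $JEx=0$, $EJx=0$ and $\fs x=0$ are equivalent to $xJ=0$, $Jx=0$ and $x\in J$, respectively.
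Hence the second summand is dual to $e\ann J$.
\end{proof}

For a $\mathbb Z$-graded Artin algebra $B$, let $\gr B$ denote the category of graded modules.

\begin{corollary}
\label{cor:graded}
Let $A$ be an Artin algebra, and let $B$ be a $\mathbb Z$-graded self-injective Artin algebra with $\gr B\simeq\gr T(A)$.
Then $B$ is multiserial if and only if $A$ is almost gentle.
\end{corollary}

\begin{proof}
The radical of $B$ is homogeneous~\cite{GG}.
By Lemma~\ref{lem:graded}, a graded module annihilated by it is a direct sum of graded submodules which are simple.
So the radical and socle of a graded module, and whether it is uniserial, can be read off in $\gr B$.

By Lemmas~\ref{lem:heart} and~\ref{lem:graded}, $B$ is therefore multiserial if and only if $\rad P/(\rad P\cap\soc P)$ is a direct sum of uniserial objects for every projective object $P$ of $\gr B$.
This condition is preserved by equivalences, so Theorem~\ref{thm:main} applies.
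\end{proof}

The corollary covers the orbit algebras $\widehat A/G$, where $\widehat A$ is the repetitive category of a basic algebra $A$ and $G$ is an infinite cyclic group of automorphisms acting freely on its objects with finitely many orbits.
Indeed, graded modules over $\widehat A/G$ and over $T(A)$ are both the same as modules over $\widehat A$.

It also covers every self-injective Artin algebra $B=B_0\oplus\dots\oplus B_d$ with $d\geq1$ and $eB_d\neq0\neq B_de$ for all nonzero idempotents $e\in B_0$.
For such an algebra, X.-W.~Chen proved that $\gr B\simeq\gr T(A)$, where $A=(B_{j-i})_{1\leq i,j\leq d}$ is the Beilinson algebra of $B$~\cite[Theorem~1.1]{Ch}.
Thus $B$ is multiserial exactly when its Beilinson algebra is almost gentle.

\begin{example}
\label{ex:real}
Take $\Sigma=\mathbb R\times\mathbb C\times\mathbb R$ and the chain $(\mathbb R;\mathbb R,\mathbb C,\mathbb R)$ formed by its three simple modules.
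Theorem~\ref{thm:classification} gives the almost gentle real algebra
\[
A=\begin{pmatrix}\mathbb R&0&0\\ \mathbb C&\mathbb C&0\\ \mathbb R&\mathbb C&\mathbb R\end{pmatrix},
\]
in which the product of the two subdiagonal entries is $(w,z)\mapsto\operatorname{Re}(wz)$.
The relations form a nonzero proper subbimodule of $\mathbb C\otimes_{\mathbb C}\mathbb C$, so they are not monomial in the species of $A$.
The algebra $A\otimes_{\mathbb R}\mathbb C$ is the incidence algebra of a commutative square, whose radical is not serial.
Hence $T(A)$ is multiserial, while $T(A)\otimes_{\mathbb R}\mathbb C$ is not.
\end{example}

\begin{example}
\label{ex:inseparable}
Every Artinian ring with $J^2=0$ is almost gentle.
This includes $\mathbb Z/p^2\mathbb Z$, for which $A\to A/J$ has no section.

Theorem~\ref{thm:classification}(2) can fail without separability even when a section exists.
Let $F/\Bbbk$ be a finite inseparable field extension, and put
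\[
A=\begin{pmatrix}F&0&0\\ F\otimes_\Bbbk F&F&0\\ F&F&F\end{pmatrix},
\]
where the subdiagonal entries are multiplied using the multiplication map $\mu:F\otimes_\Bbbk F\to F$.
Theorem~\ref{thm:classification}(1), with the chain $(F;F,F,F)$ and $N=\ker\mu$, shows that $A$ is almost gentle.
In an algebra of the form in Part (2), $\ann J$ is a direct summand of the $\Sigma$-bimodule $J$.
Here this would make $\ker\mu$ a direct summand of the $F$-bimodule $F\otimes_\Bbbk F$, contrary to inseparability.
\end{example}

\begin{example}
The algebra $A=\Bbbk[x]/(x^3)$ satisfies $(G1)$ but not $(G2)$.
The uniserial algebra $\Bbbk[x]/(x^6)$ is a non-split square-zero extension of $A$ by $D(A)$.
So condition $(G2)$ is not redundant, and Theorem~\ref{thm:main} does not hold for non-split extensions.
\end{example}

\begin{thebibliography}{BBJW24}

\bibitem[AF92]{AF}
F.~W. Anderson and K.~R. Fuller,
\emph{Rings and categories of modules}, second edition,
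Graduate Texts in Mathematics 13, Springer, 1992.

\bibitem[BBJW24]{BBJW}
E.~Banaian, R.~Bennett-Tennenhaus, K.~M. Jacobsen and K.~Wright,
A geometric model for semilinear locally gentle algebras,
arXiv:2402.04947.

\bibitem[BD17]{BD}
I.~Burban and Y.~Drozd,
On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems,
arXiv:1706.08358.

\bibitem[CF82]{CF}
V.~P. Camillo and K.~R. Fuller,
On graded rings with finiteness conditions,
\emph{Proc. Amer. Math. Soc.} 86 (1982), 1--5.

\bibitem[Che09]{Ch}
X.-W. Chen,
Graded self-injective algebras ``are'' trivial extensions,
\emph{J. Algebra} 322 (2009), 2601--2606.

\bibitem[CX26]{CX}
P.~Chen and B.~Xing,
A characterisation of almost gentle algebras,
arXiv:2611.20135.

\bibitem[EHIS04]{EHIS}
K.~Erdmann, T.~Holm, O.~Iyama and J.~Schr\"oer,
Radical embeddings and representation dimension,
\emph{Adv. Math.} 185 (2004), 159--177.

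\bibitem[GG82]{GG}
R.~Gordon and E.~L. Green,
Graded Artin algebras,
\emph{J. Algebra} 76 (1982), 111--137.

\bibitem[GS16]{GS16}
E.~L. Green and S.~Schroll,
Multiserial and special multiserial algebras and their representations,
\emph{Adv. Math.} 302 (2016), 1111--1136.

\bibitem[GS19]{GS19}
E.~L. Green and S.~Schroll,
Almost gentle algebras and their trivial extensions,
\emph{Proc. Edinb. Math. Soc.} 62 (2019), 489--504.

\bibitem[HW84]{HW}
H.-J. von H\"ohne and J.~Waschb\"usch,
Die Struktur $n$-reihiger Algebren,
\emph{Comm. Algebra} 12 (1984), 1187--1206.

\bibitem[Pie82]{Pi}
R.~S. Pierce,
\emph{Associative algebras},
Graduate Texts in Mathematics 88, Springer, 1982.

\bibitem[PS91]{PS}
Z.~Pogorza\l y and A.~Skowro\'nski,
Selfinjective biserial standard algebras,
\emph{J. Algebra} 138 (1991), 491--504.

\bibitem[Rin66]{Ri}
J.~R. Ringrose,
On some algebras of operators II,
\emph{Proc. London Math. Soc.} (3) 16 (1966), 385--402.

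\end{thebibliography}
\end{document}
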